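\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoA}{Theorem 6.1}
\newtheorem*{theoB}{Theorem 6.2}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\un}{\mathbf{1}}
\newcommand{\A}{\mathbb A}
\newcommand{\Zed}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\pp}{\mathfrak p}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
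\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Tensor functors of prime index]{Tensor functors of prime index
between finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F:\C\to\D$ be a dominant tensor functor of prime Frobenius-Perron index
$p$ between finite tensor categories in characteristic $0$. Neither category
is assumed to be semisimple. We show that if $\D$ has the Chevalley property,
or if $p\le 3$, then $F$ is either separable or of Taft type, that is,
governed by a quantum line in the center of $\D$. If moreover $p=2$, or $p$
is the smallest prime factor of $\FPdim\C$, then $F$ is either an
equivariantization or of Taft type. This extends two theorems of
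Brugui\`eres and Natale on fusion categories.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about tensor functors of prime index between finite tensor
categories over an algebraically closed field $\kk$ of characteristic $0$.

A tensor functor $F:\C\to\D$ is \emph{dominant} if every object of $\D$
embeds in some $F(X)$. Its \emph{index} is then $\FPdim\C/\FPdim\D$.
Brugui\`eres and Natale proved that a dominant tensor functor between
\emph{fusion} categories is an equivariantization if its index is $2$, or if
$\FPdim\C$ is an integer and the index is its smallest prime factor
\cite[Theorems 6.1 and 6.2]{BN}. Without semisimplicity this is false, as one
sees by restricting representations from a Taft algebra to its group of
grouplike elements. We shall show that, for a large class of categories $\D$
and for arbitrary $\C$, every exception is of this nature.

\subsection*{Three kinds of functors}
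Let $R$ be the right adjoint of $F$. The algebra $A=R(\un)$ carries a
half-braiding $\sigma$ for which $\A=(A,\sigma)$ is a commutative algebra in
the center $\Z(\C)$. This is the \emph{induced central algebra} of $F$
\cite[Section 6]{BN11}. The multiplication $m:A\otimes A\to A$ is a morphism
of algebras for the braided tensor product. Let $I$ be its kernel. We say
that $F$ is
\begin{itemize}
\item \emph{separable} if $m$ splits as a morphism of $A$-bimodules in $\C$;
\item \emph{of permutation type} if the tensor subcategory of $\Z(\C)$
generated by $\A$ is braided equivalent to $\rep G$, for a transitive
permutation group $G$, and $\A$ corresponds to the algebra of functions on
the permuted set;
\item \emph{of Taft type} if $I$ is nilpotent and $\bigoplus_n I^n/I^{n+1}$,
which is then a graded Hopf algebra in $\Z(\D)$ by Lemma~\ref{hopf}, is a
\emph{quantum line} $\un\oplus V\oplus\dots\oplus V^{\otimes(p-1)}$. Here $p$
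is the index and $V$ is an invertible object whose self-braiding is a
primitive $p$-th root of $1$.
\end{itemize}

\subsection*{Main results}
A finite tensor category has the \emph{Chevalley property} if tensor products
of simple objects are semisimple. Fusion categories have this property, and
so do all pointed finite tensor categories.

\begin{theoA}
Let $F:\C\to\D$ be a dominant tensor functor of prime index $p$ between
finite tensor categories. Assume that $\D$ has the Chevalley property or that
$p\le3$.
\begin{enumerate}[(1)]
\item The functor $F$ is either separable or of Taft type, and not both.
\item Assume in addition that $p\le 3$, or that $\D$ is a fusion category, or
that $\FPdim\D$ is an integer prime to $(p-1)!$. If $F$ is separable, then it
is of permutation type.
\end{enumerate}
\end{theoA}

\begin{theoB}
Let $F$ be as in Theorem 6.1. Assume that $p=2$, or that $\FPdim\C$ is an
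integer whose smallest prime factor is $p$. Then either $F$ is an
equivariantization under an action of $\Zed_p$ on $\D$, or $F$ is of Taft
type.
\end{theoB}

Functors of Taft type exist for every pair $(\D,V)$, and their source is never
semisimple (Proposition~\ref{examples}). So Theorem 6.2 contains the two
theorems of \cite{BN}, and its second alternative cannot be narrowed by any
condition on $V$. In index $2$ there is no hypothesis left on $\C$ or $\D$.

We expect Theorem 6.1 to hold for every $\D$. We have not proved this: for
$p\ge5$ we can remove neither the Chevalley property from (1) nor the
additional hypothesis from (2). For arbitrary $\D$ and $p$ we show that $F$
is of Taft type as soon as $I\ne I^2$ (Proposition~\ref{taft}).

\subsection*{Earlier work}
The theorems of \cite{BN} are categorical forms of a result of Kobayashi and
Masuoka on semisimple Hopf algebras \cite{KM}. When $\D$ is the category of
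vector spaces, Theorem 6.2 is Zhu's theorem \cite{Zhu}. The closest
non-semisimple results that we know fix the dimension, not the index.
Etingof, Gelaki, Nikshych and Ostrik proved that finite tensor categories of
prime dimension are semisimple \cite{EGNO26}. The same is now known in
dimension $pq$ with $p\neq q$, for Hopf algebras \cite{ZLY} and for finite
tensor categories \cite{pq}.

We use the Frobenius-Perron object introduced in \cite{EGNO26}, which builds
on \cite{CW,GR}. Our trace formula, Proposition~\ref{trace}, replaces the
fact that the normalized regular character of a Hopf algebra is idempotent.
That fact is exploited in \cite{LR} and recently in \cite{GLL}. The proof of
the formula adapts the argument of Kirillov and Ostrik for the modular
invariance of a commutative algebra \cite{KO}. The arithmetic of
Section~\ref{sect-modp} is modelled on the work of Hanaki and Uno on
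association schemes of prime order \cite{Ha,HU}. The functors $\alpha^\pm$
below are the $\alpha$-inductions of subfactor theory \cite{BEK}. Hopf
algebras in categories of dyslectic modules play a role similar to ours in
\cite{CLR}, and cyclotomic factorizations of Hilbert series of Nichols
algebras are studied in \cite{LL}.

\subsection*{Organization of the text}
In Section~\ref{sect-bimod} we attach to $F$ an algebra $\Lambda$ with a basis
of cosets. Section~\ref{sect-trace} contains the trace formula. In
Section~\ref{sect-taft} we show that $F$ is of Taft type if there is only one
coset. In Section~\ref{sect-modp} we treat the case of several cosets by
reducing $\Lambda$ modulo $p$. The two theorems are proved in
Section~\ref{sect-main}.

\subsection*{Conventions and notation}
We identify the algebraic numbers in $\kk$ with those in $\mathbb C$. Tensor
subcategories are closed under subquotients. Half-braidings are written
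$\sigma^X_Y:X\otimes Y\to Y\otimes X$, the braiding of a center is
$c_{X,Y}=\sigma^X_Y$, and $c^2_{X,Y}=c_{Y,X}c_{X,Y}$. Identity morphisms are
often written $1$. The projective cover of a simple object $X$ is $P_X$.

We use the following facts about finite tensor categories; see
\cite[Chapters 3, 6 and 7]{EGNO}.
\begin{enumerate}[(F1)]
\item Projective objects are injective, and
$\operatorname{Ext}^1(\un,\un)=0$. In the Grothendieck ring $\Gr(\Ss)$
(with scalars extended), the element
\[\reg_\Ss=\sum_X\FPdim(X)[P_X]=\sum_X\FPdim(P_X)[X]\]
satisfies $x\reg_\Ss=\reg_\Ss x=\FPdim(x)\reg_\Ss$. We put
$e_\Ss=\reg_\Ss/\FPdim\Ss$.
\item A dominant tensor functor $\Ss\to\Ss'$ preserves projective objects and
sends $e_\Ss$ to $e_{\Ss'}$. Its right adjoint multiplies Frobenius-Perron
dimensions by the index.
\item For a tensor subcategory $\Ss'\subset\Ss$, the index
$\FPdim\Ss/\FPdim\Ss'$ is an algebraic integer. It is $1$ only if $\Ss'=\Ss$.
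\item The dual of $\Ss$ with respect to an indecomposable exact module
category has the same dimension and the same center as $\Ss$. Duality turns
inclusions into dominant functors.
\item If $\FPdim X\in\Zed$, the same holds for the composition factors of
$X$, because no Galois conjugate of a dimension exceeds it in absolute value.
So $X$ generates an integral category, and the target of a dominant functor
with integral source is integral.
\end{enumerate}

If $\D$ has the Chevalley property, its semisimple objects form a fusion
subcategory $\D_0$, and $P_X\simeq P_\un\otimes X$ for $X$ simple. We put
$w(\D)=\FPdim P_\un$. Then $\FPdim\D=w(\D)\FPdim\D_0$. If $\D$ is also
integral, $w(\D)$ divides the dimension of every projective object.

\section{Bimodules over the induced central algebra}\label{sect-bimod}

From now on $F:\C\to\D$ is a dominant tensor functor of prime index $p$
between finite tensor categories. Thus $\FPdim A=p$. By
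\cite[Proposition 6.1]{BN11} we may identify $\D$ with the category $\C_A$ of
right $A$-modules and $F$ with the free module functor.

\subsection{Modules and bimodules}\label{setup}
Let $\B=\Z(\C)$ and let $\T$ be the category of $\A$-bimodules in $\B$. A
right module $(x,\mu)$ in $\B$ becomes a bimodule with either of the left
actions $\mu c_{A,x}$ and $\mu c_{x,A}^{-1}$. This gives two full
subcategories $\N^+,\N^-\subset\T$, and free module functors
$\alpha^\pm:\B\to\N^\pm$. The intersection $\E=\N^+\cap\N^-$ consists of the
\emph{dyslectic} modules, those with $\mu c^2_{x,A}=\mu$. We have
$\E\simeq\Z(\D)$ by \cite[Corollary 4.5]{Sch}.

The category $\N=\N^+$ is the center of $\D$ relative to $F$, that is, the
dual of $\C\boxtimes\D^{\mathrm{op}}$ with respect to $\D$. It has a forgetful
tensor functor to $\D$. The category $\T$ is the dual of the factorizable
category $\B$ with respect to $\N$. By (F4) these are finite tensor
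categories, both inclusions $\E\subset\N$ and $\N^\pm\subset\T$ have index
$p$, and the forgetful functors of their centers are the dominant functors
\begin{align}
\Z(\N)\simeq\B^{\mathrm{rev}}\boxtimes\E&\longrightarrow\N,&
Y\boxtimes Z&\mapsto\alpha^+(Y)\otimes_A Z,\label{ZN}\\
\Z(\T)\simeq\B^{\mathrm{rev}}\boxtimes\B&\longrightarrow\T,&
Y\boxtimes Y'&\mapsto\alpha^+(Y)\otimes_A\alpha^-(Y').\label{ZT}
\end{align}
The dimension of an object of $\T$ is its dimension in $\B$ divided by $p$.

Let $\OO=A\otimes A\in\T$. In the algebra $\OO$, left multiplication by
$A\otimes\un$ is the left action of $A$, and left multiplication by
$\un\otimes A$ is the right action composed with $c_{A,\OO}$. The ideal $I$
is generated by the difference of the two embeddings of $A$. Hence the
sub-bimodules of $\OO$ are its left ideals, and
\begin{equation}\label{killed}
\text{a subquotient of $\OO$ lies in $\N^+$ if and only if $I$ annihilates it.}
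\end{equation}
The same description applies to sub-bimodules in $\C$. So if $F$ is separable,
then $\OO\simeq I\oplus A$ as left $\OO$-modules, and $I=I\OO=I^2$.

\subsection{A reduction}
We call $F$ \emph{reduced} if $\C$ and $\D$ are integral and pivotal and $F$
preserves the pivotal structures. In that case $\B$, $\T$, $\N$ and $\E$ are
integral, and the pivotal structure of $\D$ lifts to $\N$.

\begin{lemma}\label{reduction}
There are a reduced functor $\tilde F:\tilde\C\to\tilde\D$ of index $p$, with
induced central algebra $(\tilde A,\tilde\sigma)$, and a tensor functor
$\tilde\C\to\C$ sending the algebra $\tilde A$ to $A$ and
$\tilde\sigma_{\tilde A}$ to $\sigma_A$. If $\D$ has the Chevalley property,
so does $\tilde\D$. In that case $w(\tilde\D)$ divides $\FPdim\D$, and
$w(\tilde\D)=1$ if $\D$ is a fusion category.
\end{lemma}

\begin{proof}
The half-braiding $\sigma$ is determined by the monoidal adjunction $(F,R)$.
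This adjunction restricts to the tensor subcategory of $\C$ generated by $A$
and its image in $\D$. Both are integral by (F5). In view of (F3), we may
therefore assume that $\C$ and $\D$ are integral.

Let $\mathsf D$ be the double dual functor. Its square is conjugation by an
invertible object \cite[Theorem 7.19.1]{EGNO}. So for some $n$ there are
monoidal isomorphisms $\nu:\mathsf D^n\to\id_\C$ and
$\nu':\mathsf D^n\to\id_\D$. Now $F\nu$ and $\nu'F$ differ by a monoidal
automorphism $g$ of $F$. It has finite order, because such automorphisms are
the half-braidings on $\un$ relative to $F$ and so give distinct invertible
objects of $\N$. Replacing $n$ by $kn$ replaces $g$ by $g^k$, so we may assume
$g=1$.

Monoidal isomorphisms commute with $\mathsf D$. Thus $\mathsf D$ generates
actions of $\Zed_n$ on $\C$ and $\D$ for which $F$ is equivariant. Let
$\tilde F:\tilde\C\to\tilde\D$ be the induced functor between the
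equivariantizations. The equivariant structures $X\simeq\mathsf DX$ form
pivotal structures, which $\tilde F$ preserves; compare
\cite[Section 5]{EGNO26}. The adjunction $(F,R)$ lifts to the
equivariantizations. Finally, if $\D$ has the Chevalley property, the
semisimple objects of $\tilde\D$ form $\D_0^{\Zed_n}$, and
$w(\tilde\D)=w(\D)$.
\end{proof}

\subsection{The algebra of cosets}
Let $\Ss'\subset\Ss$ be a tensor subcategory. In the basis $[y]/\FPdim y$,
with $y$ simple, left multiplication by $e_{\Ss'}$ is an idempotent stochastic
matrix. It fixes the strictly positive vector $\reg_\Ss$. So it is a direct
sum of irreducible blocks, and each block is strictly positive of rank one.

We call the corresponding classes of simple objects the \emph{cosets} of
$\Ss'$. The coset of $y$ consists of the composition factors of the objects
$Y\otimes y$ with $Y\in\Ss'$. For $y$ in the coset $j$ we have
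\[e_{\Ss'}[y]=\FPdim(y)\,r_j,\]
where $r_j$ depends only on $j$ and $\FPdim r_j=1$. For $P$ projective, we
write $P^{(j)}$ for the sum of the terms $P_y$ with $y\in j$ in a
decomposition of $P$ into indecomposables.

Assume that $F$ is reduced. By \eqref{ZN} and \eqref{ZT}, the idempotents
$e_\E$ and $e_{\N^-}$ are central in $\Gr(\N)_{\mathbb Q}$ and
$\Gr(\T)_{\mathbb Q}$ respectively.

\begin{lemma}\label{cosets}
The inclusion $\N\subset\T$ induces a bijection from the cosets of $\E$ in
$\N$ to the cosets of $\N^-$ in $\T$. Hence multiplication by $e_{\N^-}$ is an
algebra isomorphism $e_\E\Gr(\N)_{\mathbb Q}\to e_{\N^-}\Gr(\T)_{\mathbb Q}$
which matches the bases $(r_j)$.
\end{lemma}

\begin{proof}
The map on cosets is surjective because \eqref{ZT} is dominant. Let $y\in\T$
be simple. By \eqref{ZT} and (F2), $P_y$ is a summand of a projective object
$\alpha^-(P)\otimes_AP_x$, where $P\in\B$ is projective and $P_x$ is the
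projective cover in $\N$ of a simple object $x$.

Let $x'\in\N$ be simple and in the coset of $y$. Then there is a nonzero
morphism $\alpha^-(P)\otimes_AP_x\to Y\otimes_Ax'$ with $Y\in\N^-$. By duality
we get a nonzero morphism from an object of $\N^-$ to
$x'\otimes_AP_x^*\in\N$. Its image $Z$ lies in $\E$, and
$\Hom(Z\otimes_AP_x,x')\neq0$. So $x'$ is in the $\E$-coset of $x$. This
proves injectivity.
\end{proof}

We denote this algebra by $\Lambda$ and its basis by $r_0=1,r_1,\dots,r_d$.
The products $r_ir_j$ are convex combinations of basis elements. Objects of
$\T$ define elements of $\Lambda$, and the eigenvalues of these elements are
algebraic integers.

For $P\in\B$ projective, $\alpha^-(P)\otimes_A\OO$ is the free bimodule on
$P$. It is projective and contains $P_y$ with multiplicity
$\dim\Hom_\B(P,y)$. Hence, as combinations of projective objects,
\begin{equation}\label{free}
\sum_X\FPdim(X)\,\alpha^-(P_X)\otimes_A\OO=p\sum_y\FPdim(y)P_y .
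\end{equation}
So the class of $\OO$ in $\Lambda$ is $pe_\T=pe_\N$. We write it as
\[\rho=\sum_{j=0}^dn_jr_j .\]
Here $n_j$ is the total dimension of the composition factors of $\OO$ in the
coset $j$. The $n_j$ are positive integers with sum $p$. In particular every
coset contains an object of dimension less than $p$, because $\OO$ is not
simple. It follows that
\[\Lambda_{(p)}=\bigoplus_j\Zed_{(p)}r_j\]
is a subring of $\Lambda$. It contains the classes of all objects of $\T$.

\section{A trace formula in the center}\label{sect-trace}

In this section $\Ss$ is a pivotal finite tensor category and $\Z=\Z(\Ss)$.

\subsection{Open Hopf links and internal characters}\label{links}
We write $\ptr_Y$ for the right partial trace over $Y$. The twist
$\theta_X=\ptr_X(c_{X,X})$ satisfies
$\theta_{X\otimes Y}=c^2_{X,Y}(\theta_X\otimes\theta_Y)$. For $Y\in\Z$, let
$\Phi_Y$ be the endomorphism of $\id_\Z$ with components $\ptr_Y(c^2_{X,Y})$.
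We need the following results, which hold in any factorizable pivotal finite
tensor category. (Left and right traces are exchanged by reversing the tensor
product.)
\begin{itemize}
\item The map $Y\mapsto\Phi_Y$ is a ring homomorphism on $\Gr(\Z)$
\cite[Section 2]{GR}.
\item There is a unique simple projective object $Q$ on which every $\Phi_Y$
acts by $\FPdim Y$. It is called the \emph{Frobenius-Perron object}. The
idempotent $\Phi_{e_\Z}$ is the projection onto the $Q$-isotypic component
\cite[Proposition 3.2]{EGNO26}.
\item There is a \emph{modified trace}, that is, a family of linear forms
$t_P$ on $\End(P)$, for $P$ projective, which is cyclic and satisfies
$t_{P\otimes Y}=t_P\circ\ptr_Y$. Moreover $t_Q(\id)\ne0$
\cite[Section 4]{GR}.
\end{itemize}
For $P$ and $P'$ projective, cyclicity gives
\begin{equation}\label{symm}
t_P(\Phi_{P'})=t_{P\otimes P'}(c^2_{P,P'})=t_{P'}(\Phi_P).
\end{equation}

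Let $\Ind$ be the right adjoint of the forgetful functor $\Z\to\Ss$. Put
$L=\Ind(\un)$, and let $\varepsilon:L\to\un$ be the counit, a morphism in
$\Ss$. Then $L$ is an algebra with $\varepsilon m=\varepsilon\otimes\varepsilon$.
The functor $\Ind$ is an equivalence from $\Ss$ to the right $L$-modules in
$\Z$, and $\Ind(Y)\simeq Y\otimes L$ for $Y\in\Z$
\cite[Proposition 6.1]{BN11}. Naturality of $\sigma^L$ gives
$(\varepsilon\otimes1)c_{L,L}=1\otimes\varepsilon$. By adjunction, it follows
that $mc_{L,L}=m$ and $\theta_L=1$.

For $x\in\Ss$ define $\Psi_x\in\End_\Z(L)$ by
\[\varepsilon\Psi_x=\ptr_x\bigl((1\otimes\varepsilon)\sigma^L_x\bigr).\]
The right hand side is the internal character of $x$. By a theorem of Shimizu
\cite[Section 4]{Sh}, $\Psi:\Gr(\Ss)_\kk\to\End_\Z(L)$ is an injective algebra
homomorphism. For $Y\in\Z$, naturality of $\sigma^Y$ shows that $\Psi_Y$ is
the component of $\Phi_Y$ at $L$.

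\subsection{The formula}
For $P\in\Z$ put
\[\omega_P=\ptr_L\bigl(c^2_{P,L}(1\otimes m)\bigr):P\otimes L\to P.\]

\begin{lemma}\label{slide}
There is a scalar $\kappa$ such that, for every projective $P\in\Z$ and every
morphism $f:P\to P\otimes L$ in $\Z$,
\[t_P(\omega_Pf)=\kappa\Tr\bigl(u\mapsto m(u\otimes1)f\mid\Hom_\Z(P,L)\bigr).\]
\end{lemma}

\begin{proof}
We first claim that every morphism $G:U\otimes L\to U'\otimes L$ satisfies
\begin{equation}\label{around}
\ptr_L\bigl(G(1\otimes m)\bigr)=
\ptr_L\bigl((1\otimes m)(G\otimes1)(1\otimes c_{L,L})\bigr).
\end{equation}
Moving $m$ around the trace turns the right hand side into the partial trace
over $L\otimes L$ of
\[(G\otimes1)(1\otimes c)(1\otimes1\otimes m)
=\bigl(G(1\otimes m)\otimes1\bigr)(1\otimes1\otimes c)(1\otimes c\otimes1).\]
Tracing out the last factor gives
$G(1\otimes m)(1\otimes1\otimes\theta_L)(1\otimes c)=G(1\otimes m)$, and the
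claim follows.

Let $M=P\otimes L$, with action $\mu=1\otimes m$, and put
$\mu'=\mu c^{-2}_{M,L}$. From $\theta_L=1$ and $mc=m$ we get
\[\mu(\theta_M\otimes1)=\theta_M\mu',\qquad
\mu'(\mu\otimes1)(1\otimes c_{L,L})=\mu(\mu'\otimes1).\]
Since $\ptr_L(\theta_M\mu)=\theta_P\omega_P$, equation \eqref{around} for
$G=\theta_M\mu$ now reads $\omega_P\mu=\omega_P\mu'$. So $\omega_P$ vanishes
on the image $J$ of $\mu-\mu'$. The second identity above also holds with
$\mu$ in place of $\mu'$, so $J$ is a submodule. It is preserved by
$\End_L(M)$ and killed by all module maps $M\to L$.

Next we show that $M/J$ is a direct sum of copies of $L$. The quotient map
corresponds under $\Ind$ to an epimorphism $v:P\to y$ in $\Ss$, and is adjoint
to $v\otimes\varepsilon$. As $J$ contains the image of $1-c^{-2}_{P,L}$, we
have $(v\otimes\varepsilon)c^2_{P,L}=v\otimes\varepsilon$. By naturality this
says
\[(1\otimes\varepsilon)\sigma^L_y(1\otimes v)c_{P,L}
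=(\varepsilon\otimes v)c_{P,L}.\]
Hence $(1\otimes\varepsilon)\sigma^L_y=\varepsilon\otimes1$, and $\Psi_y$ is a
scalar. As $\Psi$ is injective, all composition factors of $y$ are $\un$. So
$y$ is a sum of copies of $\un$ by (F1).

The module $M$ is projective, so $\End_L(M)$ maps onto the matrix algebra
$\End_L(M/J)$. The form $h\mapsto t_M(\theta_Mh)$ is a trace on $\End_L(M)$.
Its value at $h=\mu(f\otimes1)$ is $t_P(\theta_P\omega_Pf)$, so it vanishes
when the image of $h$ lies in $J$. It is therefore a multiple $\kappa$ of the
trace on $\Hom_L(M,L)=\Hom_\Z(P,L)$. Passing to direct sums shows that one
$\kappa$ works for all $P$. Finally replace $f$ by $f\theta_P^{-1}$, and note
that $u\theta_P=\theta_Lu=u$ for all $u:P\to L$.
\end{proof}

For $x\in\Gr(\Ss)_\kk$ put
\[\tau(x)=\sum_X\FPdim(X)\Tr\bigl(\Psi_x\mid\Hom_\Z(P_X,L)\bigr),\]
where $X$ runs over the simple objects of $\Z$. If $x$ is idempotent,
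$\tau(x)$ is the dimension of the image of $\Psi_x$.

\begin{proposition}\label{trace}
The integer $b=\dim\Hom_\Z(Q,L)$ is positive. For every projective object $x$
of $\Ss$,
\[\tau(x)=b\,\FPdim(\Ss)\dim\Hom_\Ss(Q,x).\]
\end{proposition}

\begin{proof}
Let $x$ be the image of an idempotent $a\in\End_\Ss(Y)$, where $Y\in\Z$. This
covers $x=\un$ and all projective $x$. Let $\tilde a:Y\to Y\otimes L$ be the
morphism in $\Z$ with $(1\otimes\varepsilon)\tilde a=a$. Then $\Ind x$ is the
image of the idempotent $(1\otimes m)(\tilde a\otimes1)$ of $Y\otimes L$. We
have
$c^2_{P,Y\otimes L}=(c_{Y,P}\otimes1)(1\otimes c^2_{P,L})(c_{P,Y}\otimes1)$.
Tracing out $L$ first, we find that the component of $\Phi_{\Ind x}$ at $P$ is
\[\ptr_Y\bigl(c_{Y,P}(1\otimes\omega_P)(c_{P,Y}\otimes1)(1\otimes\tilde a)\bigr)
=\omega_Pf,\]
where $f=\ptr_Y\bigl(c_{Y,P\otimes L}(c_{P,Y}\otimes1)(1\otimes\tilde a)\bigr)$.
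For $u\in\Hom_\Z(P,L)$, naturality of $\sigma^Y$ gives
\[\varepsilon m(u\otimes1)f
=\ptr_Y\bigl((1\otimes\varepsilon u)\sigma^P_Y(1\otimes a)\bigr)
=\varepsilon\Psi_xu .\]
So Lemma~\ref{slide} yields, for $P$ projective,
\begin{equation}\label{Sinv}
t_P(\Phi_{\Ind x})=\kappa\Tr\bigl(\Psi_x\mid\Hom_\Z(P,L)\bigr).
\end{equation}
For $x=\un$ and $P=Q$ this reads $\FPdim(\Ss)\,t_Q(\id)=\kappa b$. Hence
$\kappa b\ne0$. If $x$ is projective, so is $\Ind x$. Then \eqref{Sinv} and
\eqref{symm} give
\[\kappa\tau(x)=t_{\Ind x}(\Phi_{\reg_\Z})
=\FPdim(\Ss)^2\,t_Q(\id)\dim\Hom_\Z(Q,\Ind x),\]
and the formula follows.
\end{proof}

\begin{lemma}\label{steinberg}
If $\Ss$ is integral and has the Chevalley property, then $\FPdim Q=w(\Ss)$.
\end{lemma}

\begin{proof}
Since $Q$ is projective in $\Ss$, we have $\FPdim Q\ge w(\Ss)$. Choose a
nonzero $u:Q\to L$. We have $\Psi_{e_\Ss}u=\Phi_{e_\Z}u=u$, so
$\Psi_xu=\FPdim(x)u$ for all $x$. Thus $v=\varepsilon u$ satisfies
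$\ptr_x((1\otimes v)\sigma^Q_x)=\FPdim(x)v$.

The integral fusion category $\Ss_0$ has a spherical structure whose
dimensions are the Frobenius-Perron dimensions
\cite[Propositions 8.23 and 8.24]{ENO}. The given pivotal structure differs
from it by a monoidal automorphism $\gamma$ of $\id_{\Ss_0}$. Put
$\sigma'_x=(\gamma_x\otimes1)\sigma^Q_x$. Then $v$ is fixed by the operator
\[v\longmapsto\frac1{\FPdim\Ss_0}\sum_{x\text{ simple}}
\FPdim(x)\ptr^{\mathrm{sph}}_x\bigl((1\otimes v)\sigma'_x\bigr).\]
This is the usual projector onto the morphisms compatible with $\sigma'$; see
\cite[Lemma 2.2]{BK}, whose proof only moves strands coloured by the fusion
category.

So $v$ is a nonzero morphism from $Q$ to the invertible object
$(\un,\gamma^{-1})$ of the center of $\Ss$ relative to $\Ss_0$. By (F4), the
functor from $\Z$ to this relative center is dominant of index
$\FPdim\Ss/\FPdim\Ss_0=w(\Ss)$. By adjunction and (F2), $Q$ embeds in an
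object of dimension $w(\Ss)$.
\end{proof}

\section{Tensor functors of Taft type}\label{sect-taft}

In this section $\D$ is an arbitrary finite tensor category.

\subsection{The graded Hopf algebra}

\begin{lemma}\label{hopf}
If $I$ is nilpotent, then $H=\bigoplus_nI^n/I^{n+1}$ is a graded Hopf algebra
of dimension $p$ in $\E\simeq\Z(\D)$. It is generated by $H_1$, and $H_0=\un$.
\end{lemma}

\begin{proof}
Let $A_n=A^{\otimes(n+1)}$ be the braided tensor product algebra in $\B$. Let
$I_n$ be the kernel of the multiplication $A_n\to A$, and let $H^{(n)}$ be the
graded algebra of the $I_n$-adic filtration. The first copy of $A$ in $A_n$
commutes with $A_n$ via $c_{A_n,A}$, and the last copy does so via
$c_{A,A_n}$. These two copies have the same image in $H^{(n)}$. So $H^{(n)}$
is a dyslectic module and an algebra in $\E$.

The algebra map
$1\otimes m\otimes\dots\otimes m\otimes1:\OO^{\otimes n}\to A_n$ is
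surjective, and the images of the $n$ copies of $I$ generate $I_n$. Hence
$I_n$ is nilpotent, and we get a surjective algebra map
$H^{\otimes_An}\to H^{(n)}$. Both sides have dimension $p^n$ in $\E$, so it is
an isomorphism.

Inserting a unit, or multiplying two adjacent factors, defines filtered
algebra maps between the $A_n$. In particular the insertion $A_1\to A_2$ in
the middle and the multiplication $A_1\to A_0$ induce algebra maps
$\Delta:H\to H\otimes_AH$ and $H\to A$. The simplicial identities show that
$H$ is a bialgebra. It is graded and connected, so it has an antipode.
\end{proof}

\subsection{Its Hilbert polynomial}

\begin{lemma}\label{hilbert}
Let $H=\bigoplus_{n=0}^NH_n$ be a graded Hopf algebra in a factorizable
pivotal finite tensor category. Assume that $H_0=\un$ and that $V=H_1$
generates $H$. Then every root of $h(t)=\sum_n\FPdim(H_n)t^n$ is a root of
unity.
\end{lemma}

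\begin{proof}
Let $X$ be the Frobenius-Perron object for the reverse braiding, so that
$\ptr_Y(c^{-2}_{X,Y})=\FPdim Y$. Put $\vartheta_Y=\ptr_Y(c^{-1}_{Y,Y})$. This
is a twist for the reverse braiding, and its eigenvalues are roots of unity
\cite{Et}. Let $S$ be the antipode. Since $Sm=mc(S\otimes S)$, the map
$S^2\vartheta_H$ is an algebra endomorphism of $H$. It equals $\vartheta_V$ on
$V$. For $\lambda\in\kk$ define endomorphisms of $X\otimes H$ by
\[f=c^{-2}_{X,H}(1\otimes\lambda^{\deg}),\qquad
g=(1\otimes S^2\vartheta_H)f,\qquad
\varphi=(1\otimes m)(g\otimes S)(1\otimes\Delta).\]
They preserve the grading, and $\ptr_H(f)=h(\lambda)$.

We first compute $\varphi$ in the top degree. Let $K=H_N\neq0$, let
$\Delta_K$ be the restriction of $\Delta$ to $K$, and let
$\beta:H\otimes H\to K$ be the top component of $m$. The object $K$ is
annihilated by all positive degrees. Hence
$(m\otimes1)(1\otimes c)(\Delta_K\otimes1)=(1\otimes m)(\Delta_K\otimes S)$.
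Projecting the second factor to $K$ gives
\[c_{K,H}=(1\otimes\beta)(\Delta_K\otimes S).\]
Consider the partial trace over $H$ of
$(1\otimes c^{-1}_{K,H})(f\otimes1)(1\otimes c_{K,H})$. It equals
$\ptr_H(f)\otimes1_K$. Substitute the last formula for $c_{K,H}$, and move
$\beta$ across $c^{-1}_{K,H}$. The trace then closes a single inverse
crossing, and we obtain
\[h(\lambda)\,1_{X\otimes K}=
\bigl(1\otimes\beta c^{-1}_{H,H}(S\vartheta_H\otimes1)\bigr)
(f\otimes1)(1\otimes\Delta_K).\]
Since $Smc^{-1}=m(S\otimes S)$, composing with $1\otimes S$ gives
\begin{equation}\label{top}
\varphi|_{X\otimes K}=h(\lambda)(1\otimes S).
\end{equation}

Next we compute $\varphi$ recursively. On $V\otimes H$ we have
\[\Delta m=\bigl(m\otimes1+(1\otimes m)(c_{V,H}\otimes1)\bigr)(1\otimes\Delta),
\qquad Sm=-mc_{V,H}(1\otimes S).\]
Therefore, on $X\otimes V\otimes H$,
\[\varphi(1\otimes m)=(1\otimes m)
\bigl(\lambda\,c^{-1}_{X,V}(\vartheta_V\otimes1)\otimes1-c_{V,X\otimes H}\bigr)
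(1_V\otimes\varphi)(c^{-1}_{V,X}\otimes1).\]
By induction, $\varphi$ lifts along $V^{\otimes n}\to H_n$ to an endomorphism
$\varphi_n$ of $X\otimes V^{\otimes n}$. Up to invertible factors, $\varphi_n$
is the product of $\lambda-\delta_n$ and $1_V\otimes\varphi_{n-1}$, where
\[\delta_n=(1_X\otimes\vartheta_V^{-1}\otimes1)\,
c_{V,X\otimes V^{\otimes(n-1)}}\,(c_{X,V}\otimes1).\]
The $n$-th power of the underlying braid is the full twist on $n+1$ strands.
So $\delta_n^n=\vartheta^{-1}_{X\otimes V^{\otimes n}}(\vartheta_X\otimes1)$,
and the eigenvalues of $\delta_n$ are roots of unity.

If $\lambda$ is not a root of unity, all the $\varphi_n$ are thus invertible.
Then $\varphi$ is surjective on $X\otimes K$, and $h(\lambda)\ne0$ by
\eqref{top}.
\end{proof}

\begin{proposition}\label{taft}
If $I\neq I^2$, then $F$ is of Taft type. This is the case if the functor
$\tilde F$ of Lemma~\ref{reduction} has only one coset.
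\end{proposition}

\begin{proof}
The dimensions of the powers of $I$ are the same for $F$ and $\tilde F$. We
compute them assuming that $F$ is reduced.

Under either hypothesis, all simple objects of $\T$ lie in $\N^+$. Indeed, the
objects whose composition factors lie in $\N^+$ form a tensor subcategory. If
$I\ne I^2$, it contains $\OO/I^2$, which is not in $\N^+$ by \eqref{killed}.
So it equals $\T$ by (F3). If there is only one coset, then all simple objects
of $\T$ lie in $\N^-$, and all simple right modules are dyslectic.

By \eqref{killed}, $I$ is then nilpotent. Let $H$ be as in Lemma~\ref{hopf}.
Its Hilbert polynomial $h$ has integer coefficients, which are positive up to
the degree of $h$. Moreover $h(0)=1$ and $h(1)=p$. By Lemma~\ref{hilbert}, $h$
is a product of cyclotomic polynomials. One of them takes the value $p$ at
$1$, so its order is a power of $p$ and its degree is at least $p-1$. This
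forces $h=1+t+\dots+t^{p-1}$.

Now return to the original $F$. The object $V=H_1$ is invertible,
$H_n\simeq V^{\otimes n}$ for $n<p$, and $H_p=0$. Let $q$ be the scalar
$c_{V,V}$. The composite $V^{\otimes p}\to H_p\to V\otimes H_{p-1}$ of product
and coproduct is $1+q+\dots+q^{p-1}$ times an isomorphism. It is zero, so $q$
is a primitive $p$-th root of $1$.
\end{proof}

\section{The algebra of cosets modulo $p$}\label{sect-modp}

In this section $F$ is reduced and $d\ge1$. Thus $0<n_j<p$ for all $j$. We
consider the following condition.
\begin{itemize}
\item[$(*)$] For every $x\in\Lambda_{(p)}$ and every prime $\pp$ above $p$,
all eigenvalues of $x$ are congruent to $\FPdim x$ modulo $\pp$.
\end{itemize}

\subsection{A representation of dimension $p$}
Let $Q$ and $Q'$ be the Frobenius-Perron objects of the factors
$\B^{\mathrm{rev}}$ and $\E$ of $\Z(\N)$ in \eqref{ZN}. That of $\Z(\N)$ is
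$Q\boxtimes Q'$. We apply Section~\ref{sect-trace} to $\Ss=\N$, and keep the
notation $L$, $\Psi$, $\tau$, $b$.

\begin{proposition}\label{local}
Assume that $\D$ has the Chevalley property, and put $w=w(\D)$. Then $(*)$
holds. Moreover $\Lambda_\kk$ has a semisimple representation $W$ of dimension
$p$, containing every irreducible representation, such that
\begin{equation}\label{trW}
\Tr_W(r_j)=\frac{p\,v_j}{n_j},\qquad\text{where}\quad
v_j=\frac{b\,\FPdim\alpha^+(Q)^{(j)}}{w}\in\Zed_{\ge0}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{steinberg} we have $\FPdim Q'=w$. The idempotent
$\Psi_{e_\E}=\Phi_{e_\E}$ projects $L$ onto a summand $M\boxtimes Q'$. For
$Y\in\B$ we have
\[\Hom_\B(Y,M)=\Hom_\N(\alpha^+(Y)\otimes_AQ',\un).\]
So $M$ is the object of $\B$ underlying the module dual to $Q'$, and
$\FPdim M=pw$. That module is projective in $\E$, hence in $\D=\C_A$. Thus $M$
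is projective in $\C$. Every summand of $M$ is then sent by $F$ to a
projective object of $\D$, so its dimension is divisible by $w$.

The restriction of $\tau$ to $\Lambda_\kk$ is the character of a
representation of dimension $pw^2$. The multiplicity of an irreducible
representation in it is the value of $\tau$ at the corresponding primitive
idempotent. This value is the dimension of a summand of $M\boxtimes Q'$, which
is nonzero because $\Psi$ is injective. So it is a positive multiple of $w^2$.
Hence $\tau=w^2\Tr_W$, with $W$ semisimple of dimension $p$ and containing
every irreducible representation.

Let $\Lambda'\subset\Lambda$ be the ideal spanned by the classes of projective
objects of $\N$. The part of $\reg_\N$ supported on the coset $j$ is
\begin{equation}\label{part}
\sum_{y\in j}\FPdim(P_y)[y]=n_j\FPdim(\E)\,r_j .
\end{equation}
So for $P\in\N$ projective, the linear form $\dim\Hom(P,-)$ takes the value
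$\FPdim P^{(j)}/(n_j\FPdim\E)$ at $r_j$. Take $P=\alpha^+(Q)\otimes_AQ'$, for
which $P^{(j)}=\alpha^+(Q)^{(j)}\otimes_AQ'$. Proposition~\ref{trace} gives
\begin{equation}\label{trideal}
\Tr_W(x)=p\sum_jx_jv_j/n_j\qquad\text{for }x=\sum_jx_jr_j\in\Lambda'.
\end{equation}
The $v_j$ are integers because projective objects of $\N$ are projective in
$\D$.

Next we construct an element of $\Lambda'\cap\Lambda_{(p)}$ whose dimension is
prime to $p$. Call an object of $\N$ \emph{good} if it is a summand of
$Z\otimes_Ax$, with $Z$ projective in $\E$ and $x\in\N$. Projective objects
are good. Good objects are projective in $\D$, so their dimensions are
divisible by $w$. Let $x_{[j]}$ be the largest subobject of $x$ whose
composition factors lie in the coset $j$. By rigidity,
$(Z\otimes_Ax)_{[j]}=Z\otimes_Ax_{[j]}$ for $Z\in\E$. So if $x$ is good, so
are $x_{[j]}$ and $x/x_{[j]}$. By induction on the length, the class of a good
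object lies in $\bigoplus_jw\Zed r_j$.

Let $P'$ be the projective cover of $Q'$ in $\N$, and let $z$ be the class of
$P'$ divided by $w$. Then $z\in\Lambda'\cap\Lambda_{(p)}$. The multiplicity of
$P_y$ in $\reg_\E\otimes_AP'$ is the coefficient of $[Q']$ in $\reg_\E[y]$.
This is $w\FPdim y$ for $y\in\E$ and $0$ otherwise. By \eqref{part} we get
$\FPdim P'=wn_0$. So $\FPdim z=n_0$, which is prime to $p$.

Fix a prime $\pp$ above $p$. Suppose that $x\in\Lambda'\cap\Lambda_{(p)}$. By
\eqref{trideal}, $\Tr_W(x^n)\equiv0$ modulo $\pp$ for all $n\ge1$. Choose $n$
such that each eigenvalue of $x^n$ is congruent to $0$ or $1$. Since
$\dim W=p$, we see that either all eigenvalues of $x$ lie in $\pp$ or none
does.

The element $z$ has the eigenvalue $n_0$. Hence it is invertible and
$\Lambda'=\Lambda$, which proves \eqref{trW}. For $x\in\Lambda_{(p)}$, the
element $x-\FPdim x$ has the eigenvalue $0$. Hence all its eigenvalues lie in
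$\pp$, which proves $(*)$.
\end{proof}

\subsection{Separability}
Let $\T_j\subset\T$ be the full subcategory of objects whose composition
factors lie in the coset $j$.

\begin{proposition}\label{separable}
Assume $(*)$. Then the following hold.
\begin{enumerate}[(1)]
\item We have $\T=\bigoplus_j\T_j$ and $\T_0=\N^-$.
\item The dimension of every object of $\T_j$ is divisible by $n_j$.
\item We have $\OO\simeq A\oplus y_1\oplus\dots\oplus y_d$, where
$y_j\in\T_j$ is simple of dimension $n_j$. In particular $F$ is separable.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Tr_\Lambda$ be the character of the regular representation, and put
\[\delta(x)=\frac{(d+1)\FPdim x-\Tr_\Lambda(x)}p .\]
By $(*)$, $\delta$ takes integer values on objects of $\T$. Multiplication by
$r_j$ is a stochastic matrix of size $d+1$, and it is not the identity if
$j\ne0$. So $\delta(r_0)=0$ and $\delta(r_j)>0$ for $j\neq0$. Multiplication
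by $\rho$ has rank one and trace $p$, so $\delta(\OO)=d$.

Each of the $d$ nontrivial cosets contains a composition factor of $\OO$.
Hence each contains exactly one, say $y_j$, and $\delta(y_j)=1$. We have
$\FPdim y_j=n_j$, so $\delta(y)=\FPdim(y)/n_j$ for $y\in\T_j$. This proves (2)
for $j\ne0$.

Let $j\neq0$. A simple object of $\T_j$ is a quotient of a free bimodule
$\alpha^-(Y)\otimes_A\OO$. By duality $\OO$ has a nonzero quotient in $\T_j$,
which must be $y_j$. For each indecomposable projective $P_X\in\B$ we get an
epimorphism
\[\bigl(\alpha^-(P_X)\otimes_A\OO\bigr)^{(j)}\longrightarrow
\alpha^-(P_X)\otimes_Ay_j .\]
Sum the dimensions over $X$ with weights $\FPdim X$. By \eqref{free}, both
sides give $n_j\FPdim\B$. So these epimorphisms are isomorphisms, and
$P_y\in\T_j$ for every simple $y\in\T_j$. These $P_y$ are injective and have
pairwise distinct socles. They are therefore also the injective hulls of all
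the simple objects of $\T_j$. Thus $\T_j$ is a sum of blocks, and
$\T=\bigoplus_j\T_j$.

Now $\T_0$ is a tensor subcategory and a direct summand, so its index in $\T$
is $p/n_0$. By (F3) we get $n_0=1$ and $\T_0=\N^-$. The component of $\OO$ in
$\T_0$ has dimension $1$, so $m$ maps it isomorphically onto $A$.
\end{proof}

\subsection{Symmetry}

\begin{lemma}\label{symmetric}
Assume $(*)$ and $n_1=\dots=n_d$. Then $c^2_{A,A}=1$.
\end{lemma}

\begin{proof}
Regard $y_j$ as a right module, hence as an object of $\N$ of dimension $n_1$.
The unit of $\OO$ generates $\OO$ as a bimodule, so its component
$\un\to y_j$ is nonzero. Therefore the unit object $A$ of $\N$ embeds in
$y_j$. The remaining composition factors of $y_j$ in $\N$ have dimension less
than $n_1$. By Proposition~\ref{separable} they lie in $\T_0=\N^-$, and the
right module $y_j$ is dyslectic.

So the free right module $A\otimes A$ is dyslectic. Restricting
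$\mu c^2_{A\otimes A,A}=\mu$ along the unit of the middle factor gives
$c^2_{A,A}=1$.
\end{proof}

\begin{lemma}\label{equal}
If $\D$ has the Chevalley property and $w(\D)$ is prime to $(p-1)!$, then
$n_1=\dots=n_d$.
\end{lemma}

\begin{proof}
Let $j\ne0$. By Proposition~\ref{separable}, the object $\alpha^+(Q)^{(j)}$
lies in $\T_j$, so $n_j$ divides $wv_j$. Since $n_j<p$, it divides $v_j$. The
eigenvalues of $r_j$ have absolute value at most $1$, and they are not all
equal to $1$ because $\delta(r_j)>0$. So $\Tr_W(r_j)<p$, and \eqref{trW} gives
\begin{equation}\label{zero}
\Tr_W(r_j)=0\qquad(j\neq0).
\end{equation}

For a Galois orbit $\Omega$ of irreducible characters of $\Lambda$, let
$\chi_\Omega$ be the sum of its members, and put
\[\delta_\Omega(x)=\frac{\chi_\Omega(1)\FPdim x-\chi_\Omega(x)}p .\]
By $(*)$, $\delta_\Omega(y_j)$ is a nonnegative integer. The powers of $r_j$
are bounded. So if $\delta_\Omega(y_j)=0$, then $r_j$ acts as the identity in
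the representations belonging to $\Omega$.

The function $\delta$ is a combination of all the $\delta_\Omega$ with
positive integer coefficients, and $\delta(y_j)=1$. So there is exactly one
orbit $\Omega(j)$ with $\delta_{\Omega(j)}(y_j)\ne0$, and this value is $1$.
If $\Omega(i)\ne\Omega(j)$, then $(r_i-1)(r_j-1)$ acts as zero in every
irreducible representation. But by \eqref{zero} its trace on $W$ is
$\Tr_W(r_ir_j)+p>0$. Hence $\Omega(j)$ does not depend on $j$.

The character $\Tr_W$ is rational, so $\Tr_W=\sum s_\Omega\chi_\Omega$. Then
\[0=\Tr_W(y_j)=pn_j-p\sum_\Omega s_\Omega\delta_\Omega(y_j)
=p\,(n_j-s_{\Omega(j)}),\]
and the lemma follows.
\end{proof}

\section{Tensor functors of prime Frobenius-Perron index}\label{sect-main}

\subsection{Arbitrary prime index}

\begin{theorem}\label{main}
Let $F:\C\to\D$ be a dominant tensor functor of prime index $p$ between
finite tensor categories. Assume that $\D$ has the Chevalley property or that
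$p\le3$.
\begin{enumerate}[(1)]
\item The functor $F$ is either separable or of Taft type, and not both.
\item Assume in addition that $p\le 3$, or that $\D$ is a fusion category, or
that $\FPdim\D$ is an integer prime to $(p-1)!$. If $F$ is separable, then it
is of permutation type.
\end{enumerate}
\end{theorem}

\begin{proof}
A separable functor has $I=I^2\ne0$, so it is not of Taft type. Let $\tilde F$
be as in Lemma~\ref{reduction}. If $\tilde F$ has only one coset, $F$ is of
Taft type by Proposition~\ref{taft}. So assume $d\ge1$ for $\tilde F$.

If $\D$ has the Chevalley property, $\tilde F$ satisfies $(*)$ by
Proposition~\ref{local}. If $p\le3$, there are two cases. When $d=1$, the
eigenvalues of $r_1$ are $1$ and $-n_0/n_1$, which are congruent because
$n_0+n_1=p$. When $d=2$, we have $p=3$ and all $n_j$ equal $1$. Then every
coset contains an invertible object, and the $r_j$ form a group of order $3$.
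In both cases $(*)$ holds and $n_1=\dots=n_d$. By Proposition~\ref{separable},
$\tilde F$ is separable, hence so is $F$. This proves (1).

Under the hypotheses of (2) we have $n_1=\dots=n_d$, either by the preceding
paragraph or by Lemmas~\ref{reduction} and~\ref{equal}. So $c^2_{A,A}=1$ by
Lemma~\ref{symmetric}, first for $\tilde F$ and then for $F$. Thus $\A$
generates a symmetric finite tensor subcategory of $\Z(\C)$.

By Deligne's theorem \cite{De}, this subcategory consists of representations
of a finite supergroup. The algebra $\A$ becomes a supercommutative algebra of
total dimension $p$, with $I=I^2$. Such an algebra has no K\"ahler
differentials, so it is $\kk^p$. The supergroup acts on it through a subgroup
$G$ of the symmetric group $S_p$, and $\A$ generates $\rep G$. The group $G$
is transitive because $\Hom(\un,A)=\kk$.
\end{proof}

\subsection{Equivariantizations}

\begin{theorem}\label{smallest}
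Let $F$ be as in Theorem~\ref{main}. Assume that $p=2$, or that $\FPdim\C$ is
an integer whose smallest prime factor is $p$. Then either $F$ is an
equivariantization under an action of $\Zed_p$ on $\D$, or $F$ is of Taft
type.
\end{theorem}

\begin{proof}
The hypothesis of Theorem~\ref{main}(2) holds. So if $F$ is not of Taft type,
it is of permutation type, for a transitive group $G\subset S_p$. If $p=2$,
then $|G|=p$. Otherwise $|G|$ divides $p!$, and it divides
$\FPdim\Z(\C)=(\FPdim\C)^2$ by (F3). So again $|G|=p$. Hence $\A$ is a direct
sum of invertible objects of $\Z(\C)$, which form a group of order $p$. By
\cite[Proposition 4.5]{BN}, a dominant tensor functor between finite tensor
categories with this property is an equivariantization under the dual group.
\end{proof}

\subsection{Functors of Taft type exist and are not normal}
Recall that $F$ is \emph{normal} if $F(A)$ is a direct sum of copies of $\un$.
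Equivariantizations are normal.

\begin{proposition}\label{examples}
A finite tensor category $\D$ is the target of a functor of Taft type and
index $p$ if and only if $\Z(\D)$ has an invertible object $V$ whose
self-braiding has order $p$. Every such $V$ occurs. A functor of Taft type is
not normal, and its source is not semisimple.
\end{proposition}

\begin{proof}
Given $V$, let $H$ be the quantum line on $V$, a Hopf algebra in $\Z(\D)$. The
$H$-comodules in $\D$ form a finite tensor category; see
\cite[Section 5]{BLV} for the dual statement. The forgetful functor to $\D$ is
dominant, and its induced algebra is the regular comodule $H$. Its product and
self-braiding preserve the grading, and $I$ lies in positive degrees. So $I$
is nilpotent, and the functor is of Taft type by Proposition~\ref{taft}. Its
invertible object $I/I^2$ is the part of $I$ of degree one, which is $V$.

Conversely let $F$ be of Taft type. The object $V$ is a subquotient of $F(A)$.
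If $F$ were normal, we would have $V\simeq\un$ in $\D$, and so $c_{V,V}=1$. If
$\C$ were a fusion category, so would be its dual, the category of
$A$-bimodules in $\C$ \cite[Theorem 2.18]{ENO}. Then $F$ would be separable.
\end{proof}

For example, let $q$ have odd prime order $p$. Restriction from the small
quantum group $u_q(\mathfrak{sl}_2)$ to its Borel subalgebra satisfies the
hypotheses of Theorem~\ref{smallest}, and its target is pointed and not
semisimple. Its source has no nontrivial invertible object, so it is of Taft
type.

\begin{corollary}
Let $F:\C\to\D$ be a dominant tensor functor of prime index $p$ from a finite
tensor category to a fusion category. Then either $\C$ is a fusion category
and $F$ is of permutation type, or $F$ is of Taft type. The second case does
not occur if $\FPdim\D$ is an integer prime to $p$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main}. If $F$ is of permutation type, then $\un$ is a
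summand of $A=R(\un)$. This object is injective because $\D$ is semisimple, so
$\C$ is semisimple. If $F$ is of Taft type, then $p$ divides the order of $V$.
So $p$ divides $\FPdim\Z(\D)=(\FPdim\D)^2$ by (F3).
\end{proof}

\end{document}
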